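# Bispectral Subalgebras of the Higher Rank Askey–Wilson Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bispectral problem is solved inside the Askey–Wilson algebra $\mathrm{AW}(n)$ of arbitrary rank, for $q$ not a root of unity and for all values of the central parameters. A commutative subalgebra is called bispectral if the $n-2$ nested intermediate Casimir elements satisfy recurrence relations with respect to it. No bound is imposed on the order of the operators or on the length of the recurrences. It is shown that the maximal bispectral subalgebras are precisely the recoupling subalgebras and their images under the braid group. The same method determines all injective homomorphisms $\mathrm{AW}(m)\to\mathrm{AW}(n)$. In particular, every injective endomorphism of $\mathrm{AW}(n)$ is a braid group automorphism followed by a change of signs.

*2020 Mathematics Subject Classification:* 33D80; 16W20; 57K31

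## 1 Introduction

This paper determines which commuting families of operators in the higher rank Askey–Wilson algebra are bispectral. Zhedanov's algebra [29] is generated by the $q$-difference operator and the recurrence operator of the Askey–Wilson polynomials. Its rank $n-2$ version $\mathrm{AW}(n)$ is generated by the intermediate Casimir elements $\Lambda_I$ in $\mathcal U_q(\mathfrak{sl}_2)^{\otimes n}$ [13]. Cooke and Lacabanne [8] identified it with the skein algebra of a sphere with $n+1$ punctures. Its braid group automorphisms and coproduct maps were studied in [11].

Several bispectral families are known to come from this algebra. Iliev's operators [22] for the multivariate Askey–Wilson polynomials give a realization of it [12], with a chain of nested Casimir elements in the role of the variables. The multivariate $q$-Racah polynomials are overlap coefficients between two recoupling schemes [19]. Groenevelt and Wagenaar [20] derived the three-term and nine-term recurrences in rank 2 from the algebra relations, and asked whether Griffiths-like families can be obtained as well. Such $q$-deformed families were later constructed in [10].

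We consider the converse question. The algebra $\mathrm{AW}(n)$ has many commutative subalgebras, generated by operators of arbitrarily high order. For which of them do the joint eigenfunctions satisfy recurrence relations? This is the problem of Duistermaat and Grünbaum [16], posed inside $\mathrm{AW}(n)$. The classical converse theorems for the Askey–Wilson polynomials [21, 24] concern one variable and three-term relations.

Our main result, Theorem 5.4, says that recoupling is the only source of bispectrality. If $\Lambda_{12},\Lambda_{123},\dots,\Lambda_{1\dots n-1}$ satisfy recurrence relations with respect to a commutative subalgebra $\Gamma$, then, up to the braid group, $\Gamma$ consists of polynomials in the Casimir elements of one recoupling scheme. Theorem 5.1 treats a single element $x$. If $\sum p_{ij}x^iyx^j=0$ is a nontrivial relation with even one $y$ that does not commute with $x$, then $x$ is a polynomial in one braided Casimir element. To our knowledge these results are new already for $n=3$.

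As an application we find all injective homomorphisms between these algebras. This shows that the braid automorphisms of [11], together with signs, form the whole automorphism group of $\mathrm{AW}(n)$. It also shows that the $W(D_4)$ symmetry of the parameters in rank 1, see [9], has no analogue in higher rank.

The closest models for these results are Dixmier's analysis of the Weyl algebra by Newton polygons [14] and the classification of mad subalgebras by Berest and Wilson [2]. In the commutative limit, automorphisms of character varieties were determined by Marché and Simon [25] for closed surfaces and by Kim [23] in the relative setting. We take from [25, 26] the use of intersection numbers as degree functions. Proposition 4.1 is an instance of valuative independence, which is proved for theta functions in [6]. The main new tool is an averaging argument, Proposition 3.3, which integrates the commutation exponents of leading terms over all directions.

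Section 2 recalls $\mathrm{AW}(n)$ and defines bispectral subalgebras. In Section 3, we study recurrence relations in a quantum torus, and in Section 4 we embed $\mathrm{AW}(n)$ in such a torus. The classification is proved in Section 5, and homomorphisms are treated in Section 6. Appendix A contains the proof of Proposition 4.1.

## 2 The higher rank Askey–Wilson algebra AW(n)

In this section, we fix notation and formulate the problem. Let $q\in\mathbb C^*$ not be a root of unity. We fix a logarithm of $q$, so that $r\mapsto q^r$ is defined and injective on $\mathbb Q$.

### 2.1 AW(n) as skein algebra

Let $\Sigma$ be an oriented sphere with punctures $0,1,\dots,n$, where $n\ge3$, and put $d=n-2$. A *curve* is an isotopy class of simple closed curves with at least two punctures on each side. A *multicurve* is a possibly empty union of disjoint curves, with repetitions allowed. The geometric intersection number is denoted by $\iota$. It is even for any two curves. A *pants decomposition* is a set $\mathcal P$ of $d$ distinct disjoint curves.

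Following [8], we take $\mathrm{AW}(n)$ to be the Kauffman bracket skein algebra of $\Sigma$ with parameter $q^{1/2}$. The loops $c_0,\dots,c_n$ around the punctures are central, and the multicurves form a basis over $\mathbb C[c_0,\dots,c_n]$ [27]. For an interval $I\subseteq\{1,\dots,n\}$, the loop around the punctures in $I$ is $-\Lambda_I$. These loops generate the algebra [4, 8, 11].

The mapping class group $\mathrm{Mod}(\Sigma)$, which may permute the punctures, acts by automorphisms. This is the braid group action. A complete bracketing of $1,\dots,n$, that is, a recoupling scheme, gives a pants decomposition. Every pants decomposition is the image of such a one under $\mathrm{Mod}(\Sigma)$.

To treat all parameter values at once, let $\mathcal A$ be the quotient of $\mathrm{AW}(n)$ in which some of the $c_p$, possibly none or all, are set equal to complex numbers. Let $R$ be the polynomial ring in the remaining $c_p$, let $k$ be an algebraic closure of its fraction field, and put $\mathcal A_k=k\otimes_R\mathcal A$. This is a domain by Proposition 4.1.

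The *support* of $y\in\mathcal A_k$ is the set of multicurves with a nonzero coefficient in $y$. A curve *occurs* in $y$ if it is a component of one of them. For a multicurve $\nu$ and $y\ne0$, we put
$$\iota(\nu,y)=\max\{\iota(\nu,\mu):\mu\text{ in the support of }y\}.$$

### 2.2 The Askey–Wilson relations

Two curves $\alpha,\beta$ with $\iota(\alpha,\beta)=2$ fill a four-holed sphere $Y$. Denote its boundary loops by $a_1,\dots,a_4$, so that $\alpha$ surrounds $a_1,a_2$ and $\beta$ surrounds $a_2,a_3$. Put
$$p_\alpha=a_1a_2+a_3a_4,\quad p_\beta=a_2a_3+a_1a_4,\quad p_\gamma=a_1a_3+a_2a_4,\quad p_0=a_1a_2a_3a_4+\textstyle\sum a_i^2 .$$
Then $\alpha\beta=q\gamma+q^{-1}\tilde\gamma+p_\gamma$ and $\beta\alpha=q^{-1}\gamma+q\tilde\gamma+p_\gamma$ for two distinct curves $\gamma,\tilde\gamma$ in $Y$. In particular $\alpha\beta\neq\beta\alpha$. By [5], see also [8],
$$q\alpha\beta-q^{-1}\beta\alpha=(q^2-q^{-2})\gamma+(q-q^{-1})p_\gamma, \tag{2.1}$$
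together with its cyclic permutations in $(\alpha,\beta,\gamma)$, and
$$q\alpha\beta\gamma=q^2\alpha^2+q^{-2}\beta^2+q^2\gamma^2+qp_\alpha\alpha+q^{-1}p_\beta\beta+qp_\gamma\gamma+p_0-(q+q^{-1})^2. \tag{2.2}$$

For a polynomial $P=\sum p_{ij}\xi^i\eta^j$ we write $P_x(y)=\sum p_{ij}x^iyx^j$. Define
$$Q^0=\xi-\eta,\qquad Q^m=(\xi-q^m\eta)(\xi-q^{-m}\eta)+(q^m-q^{-m})^2\quad(m=1,2,\dots),$$
where the superscript is an index. Eliminating $\gamma$ from (2.1) gives Zhedanov's relation
$$Q^2_\alpha(\beta)=-(q-q^{-1})^2\big(p_\gamma\alpha+(q+q^{-1})p_\beta\big),\qquad\text{so that}\qquad Q^2_\alpha([\alpha,\beta])=0. \tag{2.3}$$

**Lemma 2.1.** *For every curve $\gamma$ and $y\in\mathcal A_k$, there is a product $P$ of polynomials $Q^m$ with $P_\gamma(y)=0$.*

*Proof.* It suffices to work in $\mathrm{AW}(n)$, where we may assume that $\gamma$ surrounds an interval. Each generator meets $\gamma$ in 0 or 2 points, so the claim holds for generators by (2.3). It is clearly preserved by sums.

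Suppose $P_\gamma(y)=P'_\gamma(y')=0$. The linear map $\xi^a\zeta^b\eta^c\mapsto\gamma^ay\gamma^by'\gamma^c$ vanishes on the ideal generated by $P(\xi,\zeta)$ and $P'(\zeta,\eta)$. The zeros of $Q^m$ are the points $(q^mz+q^{-m}z^{-1},z+z^{-1})$. Hence some product of the $Q^m(\xi,\eta)$ vanishes on the zero set of this ideal. A power of that product lies in the ideal, and so annihilates $yy'$. ∎

### 2.3 Bispectral subalgebras

**Definition 2.2.** Let $\Gamma$ be a commutative subalgebra of $\mathcal A$ or $\mathcal A_k$. An element $y$ is *finite over* $\Gamma$ if $\Gamma y\Gamma$ has finite rank as a right $\Gamma$-module. We call $\Gamma$ *bispectral* if $\Lambda_{12},\Lambda_{123},\dots,\Lambda_{1\dots n-1}$ are finite over $\Gamma$.

**Remark 2.3.** This is the algebraic content of a recurrence relation. Suppose that $\mathcal A$, with all $c_p$ numerical, acts faithfully on a space with basis $\psi_{\mathbf m}$, $\mathbf m\in\mathbb N^d$, and that
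$$z\psi_{\mathbf m}=z(\mathbf m)\psi_{\mathbf m}\quad(z\in\Gamma),\qquad y\psi_{\mathbf m}=\sum_{\mathbf e\in S}y_{\mathbf e}(\mathbf m)\psi_{\mathbf m+\mathbf e}.$$
Here $S$ is finite, and all coefficients lie in the field $F$ of rational functions in $q^{m_1},\dots,q^{m_d}$. Then $\Gamma y\Gamma$ embeds in $F^S$. If the eigenvalues include $d$ algebraically independent functions, $F$ has finite rank over $\Gamma$, so $y$ is finite over $\Gamma$. Harish-Chandra subalgebras in the sense of [15] that are commutative are also bispectral.

**Lemma 2.4.** *The elements that are finite over $\Gamma$ form a subalgebra.*

*Proof.* Only products need an argument. Let $K$ be the fraction field of $\Gamma$, and let $B,B'$ be sub-bimodules of finite right rank. Nonzero elements of $\Gamma$ act injectively from the left on the finite-dimensional space $B'\otimes_\Gamma K$, hence invertibly. Therefore $B\otimes_\Gamma B'\otimes_\Gamma K=(B\otimes_\Gamma K)\otimes_K(B'\otimes_\Gamma K)$ is finite-dimensional. The product $BB'$ is a quotient of $B\otimes_\Gamma B'$. ∎

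## 3 Recurrence relations in a quantum torus

This section does not involve $\mathrm{AW}(n)$. Let $M$ be a finite-dimensional $\mathbb Q$-vector space with a skew form $\omega$. The quantum torus $T$ has the $k$-basis $X^a$, $a\in M$, with
$$X^aX^b=q^{\omega(a,b)/2}X^{a+b}.$$
For a subspace $U$, let $T(U)$ be the span of the $X^a$ with $a\in U$.

### 3.1 Leading exponents

For $0\neq f\in T$, let $\Delta(f)$ be the convex hull of its exponents. For $\lambda\in M_{\mathbb R}^*$, the *degree* $h_f(\lambda)$ is the maximum of $\lambda$ on $\Delta(f)$. The terms of this degree form the *top part* of $f$ for $\lambda$. Top parts are multiplicative.

A total order on $M$ that is compatible with addition defines a leading exponent $\ell(f)$. We call $\lambda$ *generic* if it is injective on $M$. It then defines such an order, and we write $\ell_\lambda$. The leading terms of $xf$ and $fx$ differ by the factor $q^{\omega(\ell(x),\ell(f))}$. Thus, if $P^{\rm top}$ is the highest homogeneous part of $P\ne0$,
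$$\ell(x)>0,\quad f\ne0,\quad P_x(f)=0\quad\Longrightarrow\quad P^{\rm top}\big(q^{\omega(\ell(x),\ell(f))},1\big)=0. \tag{3.1}$$

**Lemma 3.1.** *Let $A\subseteq T$ be a finitely generated subalgebra. For every order, the dimension of the $\mathbb Q$-span of $\ell(A\setminus 0)$ equals the Gelfand–Kirillov dimension $\dim A$.*

*Proof.* Let $r$ be the dimension of the span, and let $A_N$ be spanned by the products of at most $N$ generators. The dimension of $A_N$ is the number of its leading exponents. These lie in a fixed lattice of rank $r$ and have norm $O(N)$. They include all sums of at most $cN$ vectors from a fixed set of $r$ independent leading exponents, for some $c>0$. So the dimension of $A_N$ grows like $N^r$. ∎

### 3.2 Diagonalizing a recurrence relation

Let $\Gamma\subseteq T$ be a commutative subalgebra and $0\ne x\in\Gamma$. We consider nonzero $f\in T$ that satisfy a relation
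$$\sum_i x^ifz_i=0,\qquad z_i\in\Gamma\text{ not all zero}. \tag{3.2}$$
Fix a generic $\lambda$. Let $D$ be the division ring of formal sums of monomials that have only finitely many terms above any given degree. Define $D(U)$ in the same way as $T(U)$. The next lemma adapts Schur's conjugation argument for commuting differential operators.

**Lemma 3.2.** *There are a commutative field $F$ with $\Gamma\subseteq F\subseteq D$, distinct roots $\rho_j\in F$ of $\sum z_i\rho^i$, and nonzero $f_j\in D$, such that*
$$f=f_1+\dots+f_r,\qquad xf_j=f_j\rho_j .$$
*Moreover:*

1. *The leading term of $\rho_j$ is $q^{\kappa_j}$ times that of $x$, for some $\kappa_j\in\mathbb Q$. Every nonzero $g\in\bigoplus_{\kappa_j=\kappa}f_jF$ satisfies $\omega(\ell(x),\ell(g))=\kappa$.*
2. *If $\Gamma=k[x]$, $\ell(x)\neq0$ and $\kappa_j=0$, then $\rho_j=x$.*

*Proof.* We may conjugate by elements of $D$ with leading term 1, since this preserves leading terms. Choose an isotropic subspace $G$ of maximal dimension such that, after such a conjugation, $\Gamma\subseteq D(G^\perp)$. We claim that $\Gamma\subseteq D(G)$.

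Otherwise, take an element of $\Gamma\setminus D(G)$ and remove its terms with exponents in $G$. These terms are central in $D(G^\perp)$. So the result $z$ commutes with $\Gamma$, and $u=\ell(z)$ lies in $G^\perp\setminus G$.

A term of $z$ with exponent $a$ and $\omega(u,a)\ne0$ can be removed by conjugating with $1+cX^{a-u}$, which changes only that term and lower ones. We remove all such terms in decreasing order. The process converges in $D(G^\perp)$. Indeed, all differences $a-u$ that arise lie in the semigroup generated by the original ones, and this semigroup has finitely many elements above any degree.

We may thus assume $z\in D(u^\perp)$. Split an element commuting with $z$ according to the value of $\omega(u,\cdot)$ on its exponents. Each piece commutes with $z$, and comparing leading terms shows that the value is zero. Hence $\Gamma\subseteq D((G+\mathbb Qu)^\perp)$, which contradicts the choice of $G$. This proves the claim.

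Put $F=D(G)$. Let $f_w$ be the part of $f$ with exponents in the coset $w+G^\perp$. Then $xf_w=f_w\theta_w(x)$, where $\theta_w(X^a)=q^{\omega(a,w)}X^a$. Relation (3.2) holds for each $f_w$ separately, so $\theta_w(x)$ is a root of $\sum z_i\rho^i$ whenever $f_w\ne0$. Collecting the $f_w$ with the same root gives the $f_j$. Statement 1 follows, with $\kappa_j=\omega(\ell(x),w)$.

In statement 2, suppose $\theta_w(x)-x\ne0$. This element is algebraic over $k[x]$. Two terms of its equation must have the same leading exponent, so its leading exponent $a$ lies in $\mathbb Q\ell(x)$. Then $\omega(a,w)=0$, whereas $\theta_w(x)-x$ has only exponents with $\omega(a,w)\neq0$. ∎

### 3.3 Averaging over all directions

We now let $\lambda$ vary.

**Proposition 3.3.** *Let $\Gamma\subseteq T(U)$ be a commutative subalgebra, and let $x\in\Gamma$ be such that $0$ is an interior point of $\Delta(x)\subset U_{\mathbb R}$.*

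1. *Let $f,f'\ne0$ each satisfy a relation (3.2), and suppose that all exponents of both lie in one coset of $U$. Then $\omega(\ell_\lambda(x),\ell_\lambda(f))=\omega(\ell_\lambda(x),\ell_\lambda(f'))$ for every generic $\lambda$.*
2. *If $\Gamma=k[x]$ and $\dim U\ge2$, then every $f$ that satisfies a relation (3.2) commutes with $x$.*

*Proof.* We may assume $U\ne0$. Relation (3.2) holds for the part of $f$ in each coset of $U$, so in both cases we may assume that the exponents of $f$ lie in a coset $a_0+U$. The leading exponents of $x$, and of elements with exponents in this coset, depend only on $\lambda|_U$. We work on $U_{\mathbb R}^*$, where almost every point is the restriction of a generic functional. Put $h=h_x$. Then $h(\lambda)\ge c|\lambda|$ with $c>0$, and $\nabla h(\lambda)=\ell_\lambda(x)$.

*Step 1: isolating one exponent.* Consider the leading terms in $\sum z_i\rho_j^i=0$. They show that $q^{\kappa_j}$ is a root of a nonzero polynomial whose $i$-th coefficient is zero or a coefficient of $z_ix^i$. So all $\kappa_j$, for all generic $\lambda$, lie in one finite set $K$.

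Fix a generic $\lambda_0$, and a number $\kappa$ that is among the $\kappa_j$ at $\lambda_0$. Put
$$\pi=\prod_{\kappa'\in K\setminus\{\kappa\}}(\xi-q^{\kappa'}\eta),\qquad m=\deg\pi,\qquad g_N=(\pi_x)^N(f)\in T .$$
At any generic $\lambda$ we have $g_N=\sum f_j\pi(\rho_j,x)^N$. By Lemma 3.2(1), $\pi_x$ raises the degree of every nonzero element of $\bigoplus_{\kappa_j=\kappa}f_jF$ by exactly $mh(\lambda)$. If $\kappa_j\ne\kappa$, the degree of $\pi(\rho_j,x)$ is less than $mh(\lambda)$. Taking $\lambda=\lambda_0$ shows that $g_N\neq0$. Also, $\omega(\ell_\lambda(x),\ell_\lambda(g_N))$ always lies in $K$.

Put $h_N(\lambda)=h_{g_N}(\lambda)-\lambda(a_0)$, which is a function on $U^*_{\mathbb R}$. The functions $h_N/N$ vanish at 0 and are uniformly Lipschitz. We pass to a subsequence that converges locally uniformly to a function $H$, and we put $\Omega=\{H=mh\}$. By the previous paragraph, a generic $\lambda$ lies in $\Omega$ exactly when $\kappa$ is among the $\kappa_j$ at $\lambda$. In that case
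$$\omega(\nabla h,\nabla h_N+a_0)=\kappa\quad\text{at }\lambda,\text{ for all large }N. \tag{3.3}$$
The functions $\omega(\nabla h,\nabla h_N)$ are uniformly bounded, and $\nabla h_N/N$ converges weakly to $\nabla H$. Hence
$$\omega(\nabla h,\nabla H)=0\quad\text{almost everywhere}. \tag{3.4}$$

*Step 2: an integral identity.* Let $\phi,\psi$ be Lipschitz functions. Suppose that $\phi$ and $\nabla\phi$ decay exponentially, and that $\omega(\nabla h,\nabla\phi)=0$ almost everywhere. Then
$$\int\phi\,\omega(\nabla h,\nabla\psi)=\int\omega(\nabla h,\nabla(\phi\psi))=0. \tag{3.5}$$
The last equality is integration by parts: $\omega$ is skew, and the distributional second derivatives of $h$ are symmetric.

*Step 3: proof of 1.* Let $\kappa$ and $\kappa'$ be the two sides of the claimed equality at $\lambda_0$. Carry out Step 1 for $(f,\kappa)$ and for $(f',\kappa')$, along a common subsequence. The set $\Omega\cap\Omega'$ contains all generic points near $\lambda_0$, so it has positive measure.

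By (3.4), we can apply (3.5) to $\psi=h_N-h_N'$ and
$$\phi=e^{-h}\chi(H-mh)\chi(H'-m'h),$$
where $\chi$ is a smooth bump function. Letting $\chi$ decrease to the indicator function of $\{0\}$ gives
$$\int_{\Omega\cap\Omega'}e^{-h}\,\omega(\nabla h,\nabla h_N-\nabla h'_N)=0 .$$
By (3.3) and dominated convergence, $(\kappa-\kappa')\int_{\Omega\cap\Omega'}e^{-h}=0$. Thus $\kappa=\kappa'$.

*Step 4: proof of 2.* Suppose $xf\ne fx$. By Lemma 3.2(2), we can take $\kappa\neq0$ in Step 1. All elements $\pi(\rho_j,x)$ are roots of one nonzero polynomial over $k[x]$ that does not depend on $\lambda$. The nonzero ones therefore have degree $eh(\lambda)$, with $e$ in a fixed finite set.

Hence there is a constant $m_0<m$ such that, at every generic point, either $H/h=m$ or $H/h\le m_0$. The function $H/h$ is continuous on $U_{\mathbb R}^*\setminus0$, which is connected since $\dim U\ge2$. So $\Omega=U^*_{\mathbb R}$. By (3.5) and $\int\nabla e^{-h}=0$, we have
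$$\int e^{-h}\,\omega(\nabla h,\nabla h_N+a_0)=0 .$$
Now (3.3) gives $\kappa=0$, a contradiction. ∎

## 4 AW(n) as subalgebra of a quantum torus

In this section, we recall the quantum trace and relate its Newton polytopes to intersection numbers.

Fix an ideal triangulation of $\Sigma$ in which no edge is a loop. Its edge set $E$ has $3n-3$ elements. A disjoint union $\mu$ of curves and loops around punctures is determined by the vector $b(\mu)\in\mathbb Z^E$ of its intersection numbers with the edges. The vectors $b_p=b(c_p)$ are linearly independent. We put
$$M=\mathbb Q^E/\operatorname{span}(b_0,\dots,b_n),\qquad M^*_{\mathbb R}=\{\lambda\in\mathbb R^E:\langle\lambda,b_p\rangle=0\text{ for all }p\}.$$
Then $\dim M=2d$. Since $b$ determines $\mu$, curves have nonzero images in $M$, and distinct curves span distinct rays.

A *lamination* is a finite disjoint union of curves and of arcs that spiral into punctures at both ends. Its *shear vector* $s(\nu)\in\mathbb Z^E$ receives $\frac12(1_e-1_{e'})$ each time $\nu$ cuts off a corner with sides $e,e'$, ordered by the orientation. The contributions along a spiral cancel. We use the following known facts.

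- **(F1)** The map $s$ is a bijection from laminations to $\mathbb Z^E$. The number $\langle s(\nu),b_p\rangle$ counts the ends at $p$, with a sign given by the direction of spiralling [17, Section 12], [18]. So the integer points of $M^*_{\mathbb R}$ are the shear vectors of multicurves.
- **(F2)** There is an algebra homomorphism $\mathrm{Tr}$ from $\mathrm{AW}(n)$ to a quantum torus on $\mathbb Q^E$ [3]. Its form satisfies $\omega(b(\mu),a)=\pm\langle s(\mu),a\rangle$, with a fixed sign, and has the $b_p$ in its kernel. Moreover $\mathrm{Tr}(c_p)=X^{b_p}+X^{-b_p}$ [1].
- **(F3)** A *state* of a curve $\gamma$ assigns $\pm1$ to each crossing with an edge, such that at every corner cut off by $\gamma$ the sign on $e$ is at most the sign on $e'$. Its *charge* in $\mathbb Z^E$ is the sum of the signs on each edge. The coefficient of $X^a$ in $\mathrm{Tr}(\gamma)$ lies in $\mathbb Z_{\ge0}[q^{\pm1/4}]$ [7, Theorem 1.3]. At $q^{1/4}=1$ it is the number of states of charge $a$ [3].
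- **(F4)** For every lamination $\nu$, the maximum of $\langle s(\nu),a\rangle$ over the charges $a$ of $\gamma$ is $\iota(\nu,\gamma)$ [17, Section 12].

By (F1) and (F2), $\omega$ descends to a nondegenerate form on $M$. Let $T$ be the quantum torus of $M$ over $k$. Choose a homomorphism $\chi\colon\mathbb Q^E\to k^*$ with $\chi(b_p)+\chi(b_p)^{-1}=c_p$. Composing $\mathrm{Tr}$ with $X^a\mapsto\chi(a)X^{a}$, where the new exponent is read in $M$, gives a homomorphism $\mathcal A_k\to T$.

**Proposition 4.1.** *The map $\mathcal A_k\to T$ is injective. For $y\ne0$ and every multicurve $\nu$,*
$$h_y(s(\nu))=\iota(\nu,y).$$
*The polytope $\Delta(y)$ contains $0$, and it contains $\pm b(\gamma)$ for every curve $\gamma$ occurring in $y$.*

The point is that specializing the $c_p$ causes no cancellation. The proof is given in Appendix A. From now on we regard $\mathcal A_k$ as a subalgebra of $T$.

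## 5 Classification of the bispectral subalgebras of AW(n)

For $0\ne x\in\mathcal A_k$, let $\Phi_x$ be the smallest face of $\Delta(x)$ that contains 0, and let $U_x$ be its span. Then 0 is an interior point of $\Phi_x$ in $U_x$. By Proposition 4.1, $\Phi_x$ contains $\pm b(\gamma)$ for every curve $\gamma$ occurring in $x$.

Choose an integer functional $\lambda_x$ that attains its maximum on $\Delta(x)$ exactly along $\Phi_x$. This maximum is 0. A bar will denote the top part for $\lambda_x$, so that $\Delta(\bar x)=\Phi_x$.

### 5.1 A single operator

**Theorem 5.1.** *Let $x,y\in\mathcal A_k$ with $xy\ne yx$, and suppose $P_x(y)=0$ for some nonzero $P\in k[\xi,\eta]$. Then $\dim U_x=1$, and $x$ is a polynomial in a single curve.*

*Proof.* Write $P=(\xi-\eta)^r\tilde P$ with $\tilde P(\xi,\xi)\ne0$, and let $f$ be the $r$-fold commutator of $x$ with $y$. If $f=0$, Lemma 3.2 applies to $y$ with all $\rho_j=x$, and $y$ commutes with $x$. So $f\neq0$ and $\tilde P_x(f)=0$.

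Since $x$ has degree 0 for $\lambda_x$, it follows that $\tilde P_{\bar x}(\bar f)=0$. Some curve occurs in $x$, so $\bar x$ is not a scalar and $\tilde P(\bar x,\bar x)\ne0$. Hence $\bar f$ does not commute with $\bar x$. Proposition 3.3(2) gives $\dim U_x=1$.

Let $\gamma,\gamma'$ occur in $x$, and let $\tau$ be the Dehn twist along a curve $\delta$ that crosses both. The hypothesis also holds for $\tau^N(x)$, so $b(\tau^N\gamma)$ and $b(\tau^N\gamma')$ are proportional in $M$. We have
$$b(\tau^N\gamma)=N\iota(\gamma,\delta)\,b(\delta)+O(1),$$
and similarly for $\gamma'$. The two vectors therefore span the same ray for large $N$. Thus $\gamma=\gamma'$. ∎

**Lemma 5.2.** *Let $\gamma$ be a curve. There is an $r\ge1$ such that $rb(\gamma)\in\Phi_\gamma$, and $\ell_\lambda(\gamma)=rb(\gamma)$ for some generic $\lambda$ arbitrarily close to $s(\gamma)$. If $x$ is a polynomial of degree $e\ge1$ in $\gamma$, and $P_x(y)=0$ with $P\neq0$ and $y\ne0$, then*
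$$P^{\rm top}\big(q^{\pm re\,\iota(\gamma,y)},1\big)=0 \tag{5.1}$$
*with the sign from* (F2). *In particular, $y$ commutes with $\gamma$ if and only if $\iota(\gamma,y)=0$.*

*Proof.* By (2.3) and Theorem 5.1, $\Phi_\gamma$ is a segment containing $\pm b(\gamma)$. Let $rb(\gamma)$ be its positive endpoint. Since $h_\gamma(s(\gamma))=0$, this is a vertex of $\Delta(\gamma)$ at which $s(\gamma)$ is maximal. Small generic perturbations of $s(\gamma)$ can therefore select it.

For such $\lambda$ close enough to $s(\gamma)$, the vertex $\ell_\lambda(y)$ maximizes $s(\gamma)$ on $\Delta(y)$. By (F2) and Proposition 4.1, $\omega(\ell_\lambda(\gamma),\ell_\lambda(y))=\pm r\iota(\gamma,y)$. Now apply (3.1). ∎

### 5.2 Subalgebras containing a pants decomposition

Bispectrality provides only $d$ recurrence relations. The next proposition shows that they generate enough further ones.

**Proposition 5.3.** *Let $A\subseteq\mathcal A_k$ be a finitely generated subalgebra that contains a pants decomposition $\mathcal P=\{\gamma_1,\dots,\gamma_d\}$. Let $J$ be the set of $j$ for which $\gamma_j$ is not central in $A$. Then $\dim A=d+|J|$.*

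*Proof.* Replace the curves of $\mathcal P$ one at a time by elementary moves. This gives disjoint curves $\beta_1,\dots,\beta_d$ such that $\beta_i$ crosses $\gamma_i$ and misses $\gamma_j$ for $j>i$. Order $M$ lexicographically by $s(\beta_1),\dots,s(\beta_d)$, followed by a generic functional. Put
$$\deg y=\big(\langle s(\beta_i),\ell(y)\rangle\big)_{i=1}^d .$$
Apply Proposition 4.1 to the multicurves formed from the $\beta_i$. It shows that $\deg y$ is the lexicographic maximum of the vectors $(\iota(\beta_i,\mu))_i$ over the support of $y$. In particular, all entries of $\deg y$ are nonnegative.

The first nonzero entry of $\deg\gamma_j$ is the $j$-th. So the vectors $u_j=\ell(\gamma_j)$ are positive and independent. Since the $\gamma_j$ commute, the $u_j$ span a Lagrangian subspace. By Lemma 3.1, $\dim A-d$ is the dimension of the span $W$ of the vectors
$$e(y)=\big(\omega(u_i,\ell(y))\big)_{i=1}^d,\qquad 0\ne y\in A .$$
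Their entries outside $J$ vanish. It therefore suffices to find, for each $j\in J$, a vector in $W$ whose first nonzero entry is the $j$-th.

Take an element of $A$ that does not commute with $\gamma_j$. By (5.1), no power of $Q^0_{\gamma_j}$ annihilates it. Apply suitable factors from Lemma 2.1, first for $\gamma_j$ and then for the other $\gamma_i$. We obtain $0\neq y\in A$ and integers $m_i\ge0$ with
$$Q^{m_i}_{\gamma_i}(y)=0\ \text{ for all }i,\qquad m_j>0 .$$
These relations hold on the whole bimodule $k[\mathcal P]yk[\mathcal P]$. By (3.1), each of its nonzero elements $g$ has $e_i(g)=\pm m_i$.

For $m_i>0$, define $\pi_i^\pm(g)=\gamma_ig-q^{\pm m_i}g\gamma_i$. All these operators commute. On the bimodule, $\pi_i^+\pi_i^-$ is a nonzero scalar, and
$$e_i(g)=\pm m_i\quad\Longrightarrow\quad\ell(\pi_i^\mp g)=\ell(g)+u_i. \tag{5.2}$$
For each $i<j$ with $m_i>0$, let $\epsilon_i$ be the sign of $e_i(y)$, and replace $y$ by $\pi_i^{-\epsilon_i}y$. This leaves $e(y)$ unchanged. Afterwards $\ell(\pi_i^{\epsilon_i}y)=\ell(y)-u_i$ for all these $i$.

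Put $y_N=(\pi_j^+)^Ny$ for $N\in\mathbb Z$. Neither of the operators $\pi_j^\pm$ can lexicographically increase the first $j-1$ entries of $\deg$. Since they are inverse up to a scalar, they preserve these entries. So $\deg(\pi_i^{\epsilon_i}y_N)$ and $\deg y_N-\deg\gamma_i$ agree in the first $j-1$ entries. By (5.2), this excludes $e_i(y_N)=-\epsilon_im_i$. Hence $e_i(y_N)=e_i(y)$ for all $i<j$.

If $e_j(y_N)$ were independent of $N$, then (5.2) would give $\ell(y_N)=\ell(y)\pm Nu_j$ for all $N\in\mathbb Z$. The $j$-th entry of $\deg y_N$ would then be negative for some $N$, which is impossible. So some $e(y_N)-e(y)$ is the required vector. ∎

### 5.3 The main theorem

**Theorem 5.4.** *Let $\Gamma\subseteq\mathcal A$ be a commutative subalgebra. If the $d$ curves of some pants decomposition $\mathcal P_0$ are finite over $\Gamma$, then $\Gamma\subseteq R[\mathcal P]$ for a pants decomposition $\mathcal P$. Conversely, every element of $\mathcal A$ is finite over every $R[\mathcal P]$.*

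*In particular, the maximal bispectral subalgebras of $\mathcal A$ are exactly the algebras $R[\mathcal P]$.*

*Proof.* The converse follows from Lemma 2.1. The polynomials there are monic in $\xi$ and have complex coefficients, so $R[\mathcal P]yR[\mathcal P]$ is a finitely generated right module.

For the first statement, replace $\Gamma$ by its $k$-span in $\mathcal A_k$. We must show that any two curves $\gamma,\gamma'$ occurring in elements of $\Gamma$ are disjoint.

The subsurface filled by all curves occurring in $\Gamma$ is filled by finitely many of them. By taking a generic linear combination, we find $x\in\Gamma$ in which $\gamma$ and $\gamma'$ occur, and such that
$$\iota(\nu,x)=0\quad\Longrightarrow\quad\iota(\nu,z)=0\ \text{ for all }0\ne z\in\Gamma .$$
By (F1) and Proposition 4.1, the rational polyhedral cone $\{h_x\le0\}$ is contained in $\{h_z\le0\}$. Dually, $\Delta(z)$ lies in the cone generated by $\Delta(x)$. The same holds for $\Delta(\gamma)$. Therefore $\gamma$ and all nonzero $z\in\Gamma$ have degree 0 for $\lambda_x$, and their top parts lie in $T(U_x)$. In particular, $z\mapsto\bar z$ embeds $\Gamma$ in $T(U_x)$.

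Let $\lambda$ be generic, and order $M$ first by $\lambda_x$ and then by $\lambda$. Thus $\ell(y)=\ell_\lambda(\bar y)$. Let $A_0$ be generated by $x$ and $\mathcal P_0$, and let $A_1$ be generated by $A_0$ and $\gamma$. By Lemma 5.2, a curve of $\mathcal P_0$ that commutes with $x$ also commutes with $\gamma$. Proposition 5.3 gives $\dim A_0=\dim A_1$. By Lemma 3.1, there are nonzero $y,y'\in A_0$ and an integer $N>0$ such that
$$N\ell(\gamma)=\ell(y)-\ell(y').$$

By Lemma 2.4, $y$ is finite over $\Gamma$, so it satisfies a relation (3.2). Taking top parts gives $\sum\bar x^i\bar y\bar z_i=0$. This also holds for the part $f$ of $\bar y$ with exponents in $\ell(y)+U_x$. Define $f'$ from $y'$ in the same way. The two cosets agree, because $\ell(\gamma)\in U_x$. Proposition 3.3(1), applied to $\bar x,f,f'$, now gives
$$\omega\big(\ell_\lambda(\bar\gamma),\ell_\lambda(\bar x)\big)=0\qquad\text{for every generic }\lambda. \tag{5.3}$$

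Finally, write $\lambda_x=s(\nu)$, where $\nu$ is a multicurve with $\iota(\nu,x)=0$. For every integer $N\ge0$, the vector $Ns(\nu)+s(\gamma)$ belongs to a multicurve, and $h_x$ takes the value $\iota(\gamma,x)$ on it. So the maximum of $s(\gamma)$ on $\Delta(\bar x)$ is $\iota(\gamma,x)$. The face $\Delta(\bar\gamma)$ of $\Delta(\gamma)$ contains 0, and hence contains $\Phi_\gamma$.

Choose $\lambda$ close to $s(\gamma)$ as in Lemma 5.2. Then $\ell_\lambda(\bar\gamma)=rb(\gamma)$, and the left-hand side of (5.3) is $\pm r\iota(\gamma,x)$. Thus $\iota(\gamma,x)=0$, and $\gamma$ is disjoint from $\gamma'$. ∎

**Remark 5.5.** In a tensor product of finite-dimensional irreducible representations of $\mathcal U_q(\mathfrak{sl}_2)$, the eigenbases of the algebras $R[\mathcal P]$ are the recoupling bases and their images under $R$-matrices. Their overlap coefficients are the braided $3nj$-symbols. In this sense Theorem 5.4 says that $\mathrm{AW}(n)$ encodes no other bispectral families. The theorem makes no claim about $q$-difference operators outside $\mathrm{AW}(n)$.

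## 6 Automorphisms and embeddings of AW(n)

Let $\mathcal A$ and $\mathcal A'$ be algebras as in Section 2.1, for spheres $\Sigma$ and $\Sigma'$ with $m+1\ge4$ and $n+1\ge4$ punctures. We call a $\mathbb C$-algebra homomorphism $\varphi\colon\mathcal A\to\mathcal A'$ *geometric* if
$$\varphi(\nu)=\varepsilon(\nu)\,\sigma(\nu)$$
for every curve and every loop around a puncture. Here $\varepsilon\colon H_1(\Sigma;\mathbb Z/2)\to\{\pm1\}$ is a character, and $\sigma\colon\Sigma\to\Sigma'$ is an orientation-preserving embedding under which no such loop becomes contractible. For $\mathrm{AW}(m)\to\mathrm{AW}(n)$, these are the maps composed of signs, inclusions, coproducts and braid automorphisms.

An algebra is *exceptional* if its sphere has four punctures and all four $c_p$ are numerical.

**Theorem 6.1.** *Let $\varphi\colon\mathcal A\to\mathcal A'$ be an injective homomorphism. If $\mathcal A'$ is not exceptional, then $\varphi$ is geometric. If $\mathcal A'$ is exceptional, then so is $\mathcal A$, and $\varphi$ is an isomorphism.*

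*Proof. Step 1: curves go to curves.* Let $\iota(\alpha,\beta)=2$. By (2.3) and Theorem 5.1, $\varphi(\alpha)$ and $\varphi(\beta)$ are polynomials, of degrees $e$ and $e'$ say, in two crossing curves $\alpha'$ and $\beta'$. Formula (5.1) with $P=Q^0Q^2$ gives $ree'\iota(\alpha',\beta')=2$. So $e=e'=1$ and $\iota(\alpha',\beta')=2$.

Write $\varphi(\alpha)=u\alpha'+v$. With respect to $\alpha'$, the element $[\alpha',\beta']\ne0$ is annihilated by
$$Q^2(u\xi+v,u\eta+v)-u^2Q^2(\xi,\eta)=(1-u^2)(q^2-q^{-2})^2-(q-q^{-1})^2\big(uv(\xi+\eta)+v^2\big).$$
No rational power of $q$ equals $-1$, so (5.1) forces $v=0$ and $u=\pm1$.

Thus $\varphi(\alpha)=\pm\psi(\alpha)$ for an injective map $\psi$ on curves. It preserves intersection number 2, and by Lemma 5.2 it preserves disjointness.

Suppose $\mathcal A'$ is exceptional. Then $\Sigma$ has no two distinct disjoint curves, so $m=3$. The $\varphi(c_p)$ commute with $\alpha'$ and $\beta'$, and hence are scalars. So $\mathcal A$ is exceptional. The map $\varphi$ is onto, since $\alpha'$ and $\beta'$ generate $\mathcal A'$. From now on, assume that $\mathcal A'$ is not exceptional.

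*Step 2: four-holed spheres.* Let $Y$ and $Y'$ be filled by $\alpha,\beta$ and by $\psi(\alpha),\psi(\beta)$. We show that on the loops of $Y$, including its boundary, $\varphi$ is given by an orientation-preserving homeomorphism $\sigma_Y\colon Y\to Y'$ and a character $\varepsilon_Y$ of $H_1(Y;\mathbb Z/2)$.

Choose these so that they agree with $\varphi$ on $\alpha$ and $\beta$, and now write $\nu'=\varepsilon_Y(\nu)\sigma_Y(\nu)$. The primed elements satisfy (2.1) and (2.2). Hence
$$(q+q^{-1})(\varphi(\gamma)-\gamma')=p_\gamma'-\varphi(p_\gamma).$$
The right-hand side commutes with $\alpha'$, while the left-hand side is a combination of curves crossing $\alpha'$. Both vanish by Lemma 5.2. The remaining relations then show that $\tilde a_i=\varphi(a_i)$ and $a_i'$ give the same values of $p_\alpha,p_\beta,p_\gamma,p_0$.

By Lemma 5.2, the $\tilde a_i$ commute with the $a'_j$. We work in an algebraic closure of the field they generate. Expanding gives
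$$\begin{aligned}&(w^2-a_1a_2w+a_1^2+a_2^2-4)(w^2-a_3a_4w+a_3^2+a_4^2-4)\\&\qquad=w^4-p_\alpha w^3+(p_0-8)w^2+(4p_\alpha-p_\beta p_\gamma)w+p_\beta^2+p_\gamma^2-4p_0+16 .\end{aligned}$$
So $\tilde a$ and $a'$ give two factorizations of the same quartic. If $a'_i=t_i+t_i^{-1}$, the roots of the first primed factor are $z+z^{-1}$ with $z=t_1t_2^{\pm1}$, and similarly for the second.

Suppose that the first factor for $\tilde a$ takes one root from each primed factor. Then
$$\tilde a_1^2=t+2+t^{-1},\qquad t=t_1^{\pm1}t_2^{\pm1}t_3^{\pm1}t_4^{\pm1}. \tag{6.1}$$
There is a degree function $v$ and an index $l$ such that $v(a'_l)>0$, $v(a_i')\le0$ for $i\ne l$, and all finite values of $v$ are integer multiples of $v(a_l')$:

- If some $a'_l$ is a curve up to sign, take $v=\iota(\delta,\cdot)$, where $\delta$ meets $a_l'$ twice and misses the other three. This is a degree function by Proposition 4.1.
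- Otherwise $Y'$ is all of $\Sigma'$, and the $\tilde a_i$ lie in the ring $R'$. Take the degree in one of the variables of $R'$.

Extend $v$ to the algebraic closure. Then (6.1) gives $2v(\tilde a_1)=v(a_l')$, a contradiction.

So the two factorizations agree up to order. The Klein four-group of boundary permutations is realized by homeomorphisms of $Y$ that fix all its curves. We may therefore assume that the first factors agree. This gives
$$(\tilde a_1\pm\tilde a_2)^2=(a_1'\pm a_2')^2,\qquad(\tilde a_3\pm\tilde a_4)^2=(a_3'\pm a_4')^2 .$$
Since $p_\gamma\pm p_\beta=(a_1\pm a_2)(a_3\pm a_4)$, it follows that $\tilde a=\pm(a_1',a_2',a_3',a_4')$ or $\tilde a=\pm(a_2',a_1',a_4',a_3')$. The sign can be absorbed in $\varepsilon_Y$ and the permutation in $\sigma_Y$. This proves the claim, and also the theorem for $m=3$.

*Step 3: the embedding.* Let $m\ge4$. Let $\mathcal D$ be the set of curves among the elements $\pm\varphi(c_p)$. They are disjoint from each other, and they are disjoint and distinct from all $\psi(\alpha)$.

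Take a pants decomposition $\mathcal P$ of $\Sigma$. Apply Step 2 to the four-holed sphere formed by the two pairs of pants next to each $\alpha\in\mathcal P$. It shows that both sides of $\psi(\alpha)$ are pairs of pants bounded by punctures and by curves of $\psi(\mathcal P)\cup\mathcal D$. It also shows that adjacent curves of $\mathcal P$ have adjacent images. So $\psi(\mathcal P)$ is a pants decomposition of one component $\Sigma''$ of $\Sigma'\setminus\mathcal D$, which must then have $m+1$ ends.

The curve complex of $\Sigma$ is connected, so $\Sigma''$ does not depend on $\mathcal P$. An injective simplicial map between the curve complexes of two spheres with the same number $\ge5$ of punctures is induced by a homeomorphism [28, Theorem 1]. Hence $\psi$ is induced by a homeomorphism $\sigma\colon\Sigma\to\Sigma''$.

For each $Y$, the map $\sigma^{-1}\sigma_Y$ fixes all curves in $Y$, so it lies in the Klein four-group. It also fixes each boundary loop of $Y$ that is a curve of $\Sigma$, and there is at least one. So it is trivial. In particular, $\sigma$ preserves orientation.

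*Step 4: the signs.* Write $\varphi(\alpha)=\varepsilon(\alpha)\sigma(\alpha)$ for curves $\alpha$. On the curves of each $Y$, $\varepsilon$ agrees with the character $\varepsilon_Y$. The curves around $\{i,i+1\}$, $1\le i<m$, and around $\{1,2,3\}$ form a basis of $H_1(\Sigma;\mathbb Z/2)$. After dividing by a character of this group, we may assume $\varepsilon=1$ on them.

In the notation of Section 2.2, $\varepsilon(\alpha)\varepsilon(\beta)=\varepsilon(\gamma)=\varepsilon(\tilde\gamma)$. This gives $\varepsilon=1$ on the curves around $\{i,i+2\}$ and then $\{i,i+3\}$ that pass below the intermediate punctures. It follows that consecutive intervals of length three have the same sign, which is therefore 1.

For an interval $[i,j]$ of length at least three, let $Y$ be filled by the curves around $[i,j-1]$ and $[i+1,j]$. By induction on the length, $\varepsilon_Y$ is 1 on these two curves and on one boundary loop. That loop surrounds $[i,j]$ if the length is three, and $[i+1,j-1]$ otherwise. So $\varepsilon_Y$ is trivial. Thus $\varphi$ agrees with a geometric map on all generators $\Lambda_I$. ∎

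**Corollary 6.2.** *Let $n\ge3$.*

1. *Every injective endomorphism of $\mathcal A$ is an automorphism.*
2. $\operatorname{Aut}\mathrm{AW}(n)\cong(\mathbb Z/2)^n\rtimes\mathrm{Mod}(\Sigma)$.
3. *For $n\ge4$, the quotients of $\mathrm{AW}(n)$ at two points of $\mathbb C^{n+1}$ are isomorphic if and only if the points differ by a permutation and an even number of sign changes.*

*Proof.* Let $\sigma\colon\Sigma\to\Sigma$ be an embedding as above. Each of the $n+1$ complementary discs contains a puncture, and hence exactly one. So $\sigma$ is isotopic to a homeomorphism. The statements now follow from Theorem 6.1, because a mapping class that fixes all curves and punctures is trivial. ∎

## A Proof of Proposition 4.1

For a multicurve $\mu$, let $\tilde\Delta(\mu)\subset\mathbb R^E$ be the Minkowski sum, over its components, of the convex hulls of their charges. By (F4), the maximum of $s(\nu)$ on $\tilde\Delta(\mu)$ is $\iota(\nu,\mu)$.

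The pointwise maximum and minimum of two states are again states. If two distinct states have the same charge $a$, then $a$ is the midpoint of the two distinct charges of their maximum and minimum. So a vertex is the charge of exactly one state. By (F3), $\tilde\Delta(\mu)$ is the Newton polytope of $\mathrm{Tr}(\mu)$, and its vertices have powers of $q^{1/4}$ as coefficients.

**Lemma A.1.** *Let $O\subseteq M_{\mathbb R}^*$ be a nonempty open cone, and let $p\ne p'$ be punctures. There is an arc $\alpha$ from $p$ to $p'$ such that the curve $\delta$ surrounding it satisfies*
$$s(\delta)\in O,\qquad s(\delta)=s(\alpha^+)+s(\alpha^-).$$
*Here $\alpha^\pm$ is the lamination that spirals in the direction $\pm$ at both ends of $\alpha$.*

*Proof.* By (F1), $O$ contains $s(\nu)$ for a nonempty multicurve $\nu$, with components $\nu_j$ of multiplicity $w_j$. Take an arc $\alpha_0$ from $p$ to $p'$ that crosses every $\nu_j$. For large and sufficiently divisible $N$, twist it $Nw_j/\iota(\alpha_0,\nu_j)$ times along each $\nu_j$. The resulting arc $\alpha$ is not an edge, and $s(\delta)=2Ns(\nu)+O(1)$ lies in the cone $O$.

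Away from its ends, $\delta$ consists of two copies of $\alpha$. Near $p$, it enters the first triangle of $\alpha$ through the side opposite to $p$. It leaves through a second side, circles $p$, and returns through the third. The two spirals follow these two strands. The contributions of the turns around $p$ telescope, and their sum is the same for $\delta$ as for the two spirals together. The same holds at $p'$. ∎

**Lemma A.2.** *A generic $\lambda\in M_{\mathbb R}^*$ attains its maximum on $\tilde\Delta(\mu)$ at a single point. Distinct multicurves have distinct maxima.*

*Proof.* Suppose that $\mu$ and $\mu'$ have the same maximum, where we allow $\mu=\mu'$. Let $V$ be the set of vertices of the two polytopes at which it is attained. By genericity, the elements of $V$ all have the same image in $M$. So the same vertices are maximal throughout an open cone $O\subseteq M_{\mathbb R}^*$ around $\lambda$.

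Take $\alpha$ and $\delta$ from Lemma A.1, and let $a\in V$ be a vertex of $\tilde\Delta(\mu)$. Both numbers $\langle s(\alpha^\pm),a\rangle$ are at most $\iota(\alpha,\mu)$, and their sum is $\iota(\delta,\mu)=2\iota(\alpha,\mu)$. Hence $\langle s(\alpha^+),a\rangle=\frac12\langle s(\delta),a\rangle$. The same holds for $\mu'$, so $s(\alpha^+)$ is constant on $V$.

Write the difference of two elements of $V$ as $\sum r_pb_p$. By (F1), we obtain $r_p+r_{p'}=0$ for all $p\ne p'$. Since there are at least three punctures, all $r_p$ vanish. So $V$ is a single point, which proves the first statement.

This point is a common vertex of the two polytopes. Their support functions therefore agree on an open cone $\tilde O\subseteq\mathbb R^E$ that contains $s(\delta)$. Let $\tau$ be the Dehn twist along $\delta$, let $e$ be an edge, and let $N$ be large.

- If $e$ crosses $\delta$, then $s(\tau^Ne^+)=N\iota(e,\delta)s(\delta)+O(1)$ lies in $\tilde O$.
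- If $e$ misses $\delta$, then $\tau^Ne=e$, and the lamination $e^+\cup N\delta$ has its shear vector in $\tilde O$.

In both cases $\iota(\tau^Ne,\mu)=\iota(\tau^Ne,\mu')$. The arcs $\tau^Ne$ form a triangulation, so $\mu=\mu'$. ∎

*Proof of Proposition 4.1.* Let $\lambda$ be generic. By Lemma A.2, the image of $\mu$ in $T$ has a nonzero leading term, coming from a single vertex of $\tilde\Delta(\mu)$. Distinct multicurves have distinct leading exponents. So the map is injective, and $h_y=\max h_\mu$, where $\mu$ runs over the support of $y$.

By continuity, this holds for all $\lambda$. Hence $\Delta(y)$ is the convex hull of the images of the $\tilde\Delta(\mu)$ in $M$, and the formula for $h_y(s(\nu))$ follows from (F4). The two constant states of a curve $\gamma$ have charges $\pm b(\gamma)$, which gives the last statement. ∎
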